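# Optimal simplification of saddle pairs on 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a piecewise linear function $f$ on a closed orientable 3-manifold and a tolerance $\delta$, we compute a Morse function within distance $\delta$ of $f$ that has the least possible number of saddle–saddle persistence pairs. The minimum is taken over all Morse functions, with no restriction to a mesh. If no extremum of $f$ is noise, the output also has the least total number of critical points. The lower bound from the stability theorem can be arbitrarily far from this optimum. On the 4-sphere the problem is undecidable.

## 1 Introduction

A function obtained from measurements usually has far more critical points than the object it describes. For functions on surfaces, Bauer, Lange, and Wardetzky [4] determined how many of them a perturbation of size $\delta$ can remove: the lower bound from the stability theorem of persistent homology [7] is always attained. Their method also removes extrema optimally in every dimension. In dimension three it leaves untouched the pairs formed by two saddles, which appear as spurious handles on level surfaces. This article is about those pairs.

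Let $M$ be a closed, connected, orientable, triangulated 3-manifold and let $f:M\to\mathbb R$ be simplexwise linear. A *$\delta$-perturbation* of $f$ is a Morse function $g$ with $\|g-f\|_\infty<\delta$. If $g$ has $c_i$ critical points of index $i$, put
$$p(g)=c_1-c_0+1=c_2-c_3+1 .$$
When the critical values are distinct, $p(g)$ counts the points of the persistence diagram in degree one: the saddle pairs, together with $b_1(M)$ points at infinity. The total number of critical points is
$$2(p(g)-1)+2(c_0+c_3).\tag{1}$$

**Problem** (Saddle simplification on 3-manifolds). *Given $f$ and $\delta>0$, find a $\delta$-perturbation $g$ of $f$ that minimizes $p(g)$.*

We assume that $\delta$ and the vertex values of $f$ are rational. No mesh is prescribed for $g$. This matters, because in dimension three the optimum over discrete Morse functions depends on the complex, even without a tolerance constraint [5]. The search space is therefore infinite. Moreover, the persistence diagram of $f$ does not tell us when to stop searching (Section 5.1). Our main result is that the problem can nevertheless be solved exactly (see Theorem 12):

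**Theorem** (Optimal saddle simplification). *There is an algorithm that, given $M$, $f$, and $\delta$, computes a $\delta$-perturbation $g$ minimizing $p(g)$. The function $g$ has no more minima and no more maxima than $f$.*

For the total number of critical points we obtain the following (see Corollary 13):

**Corollary.** *Let $\mu$ be the least number of critical points of a $\delta$-perturbation of $f$. If every extremum of $f$ has persistence at least $2\delta$, then $g$ has exactly $\mu$ critical points. For arbitrary $f$, one can compute a $3\delta$-perturbation with at most $\mu$ critical points.*

The theorem has no analogue in higher dimensions, even on the standard sphere (Section 5.2). We make no claim about efficiency. For large $\delta$ the minimum of $p$ is the Heegaard genus of $M$, which is NP-hard to compute [3].

### 1.1 Overview

**Layerings.** We replace $g$ by finitely many of its level surfaces. The tolerance confines each surface to its own region of $M$, and the objective becomes a sum of handle counts of the layers between the surfaces (Section 2). The surfaces can be made normal, so the task is to bound their weight. The regions overlap and the surfaces may be compressible. The usual cut-and-paste arguments would transfer pieces from one surface to another and thereby violate the tolerance.

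**A linear isoperimetric inequality.** An incompressible surface in an irreducible 3-manifold can be moved, by a homeomorphism fixing the boundary, to a surface whose size is linear in its boundary length and its topology (Section 3). The constant is computable, and essential tori are allowed.

**Bounding the weight.** Every very large normal surface contains a block of simple shape and relatively small boundary, in which each sheet also passes through every tetrahedron of the block. Inside such a block the tolerance imposes no constraint, so the isoperimetric inequality lowers the weight. A decision procedure for Presburger arithmetic makes the resulting bound effective (Section 4).

### 1.2 Related work

Simplification within a tolerance was introduced by Edelsbrunner, Morozov, and Pascucci [9] and solved optimally on surfaces in [4]. Attali et al. [2] proved that simplifying level and sublevel sets on the 3-sphere is NP-hard. Saddle pairs have been treated by numerical optimization [17] and by cancelation criteria on a fixed complex [19]. To our knowledge, no algorithm was known that finds the optimum over all Morse functions.

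Without a tolerance constraint, the problem is that of computing Heegaard genus, solved by Johannson [16] and Li [20]. We use their theorem. The idea of controlling Heegaard surfaces by sufficiently complicated gluings appears in [18]. Section 3 builds on the finiteness arguments of Jaco and Oertel [13]. Section 4 encodes normal surfaces by interval isometries, as do Agol, Hass, and Thurston [1]. Its passage to a limit follows Li's use of laminations [20] and the shortening argument of Rips and Sela [22]. Lemma 16 is a simple form of Imanishi's theorem; see [10].

## 2 Handles and layerings

We pass freely between the smooth and PL categories. Surfaces may be disconnected, and their genus is summed over the components. We refer to [11, 21] for 3-manifolds and normal surfaces.

### 2.1 The handle count of a cobordism

**Definition** (cobordism, handle count). A *cobordism* is a compact orientable 3-manifold $Y$ with a partition $\partial Y=\partial_-Y\sqcup\partial_+Y$ of its boundary components. Its *handle count* $\rho(Y)$ is the minimum of $c_1+c_2-c_0-c_3$ over all handle decompositions built on $\partial_-Y$, where $c_i$ is the number of $i$-handles.

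The handle count is additive over components and unchanged by turning $Y$ upside down. For connected $Y$, ordering the handles by index gives
$$\rho(Y)=2\,\mathrm{hg}(Y)-2+\chi(Y),\tag{2}$$
where $\mathrm{hg}(Y)$ is the least genus of a Heegaard surface separating $\partial_-Y$ from $\partial_+Y$. In particular, the minimum is attained with $c_0=0$ if $\partial_-Y\ne\emptyset$ and with $c_0=1$ otherwise, and likewise for $c_3$.

**Lemma 1.**
*(a) If $Y$ is obtained by gluing components of $\partial_+Y'$ to components of $\partial_-Y''$, then $\rho(Y)\le\rho(Y')+\rho(Y'')$.*

*(b) Cutting a cobordism along a properly embedded disk lowers $\rho$ by exactly one.*

*Proof.* For (a), stack the decompositions. By (2), part (b) says that a separating disk splits $\mathrm{hg}$ additively and that a nonseparating disk lowers it by one. One inequality follows by reattaching a 1-handle.

For the other, cap off all boundary spheres, which changes no genus. If the disk has inessential boundary, replace it by the sphere that it forms with a disk in $\partial Y$. By the strong Haken theorem [24, Corollary 1.4], an essential disk or sphere can be isotoped to meet a given Heegaard surface in a single circle. Cutting a surface of least genus along this circle yields Heegaard surfaces of the required genus. ∎

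### 2.2 Computing the handle count

The *distance* $d(P)$ of a Heegaard surface $P$ is the distance, in the curve complex of $P$, between the curves bounding disks on its two sides. We use the following results.

- **(H1)** The Heegaard genus of a closed orientable triangulated 3-manifold is computable [16, 20].
- **(H2)** In every genus $\ge2$ there are Heegaard splittings of closed manifolds with arbitrarily large distance [12].
- **(H3)** If $P$ is a Heegaard surface of a compact manifold that contains a connected essential surface $F$, possibly with boundary, then $d(P)\le2-\chi(F)$ [23, Theorem 3.1].
- **(H4)** Let $P,Q$ be closed connected separating surfaces in an irreducible manifold with incompressible boundary, both bicompressible and weakly incompressible. Then $d(P)\le2\operatorname{genus}(Q)$, or $P$ and $Q$ are isotopic, or the two submanifolds swept out by compressing $P$ and $Q$ maximally to both sides can be isotoped apart [26].
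- **(H5)** The handles of a minimal genus splitting of a closed irreducible manifold can be reordered so that incompressible level surfaces cut the manifold into *chambers*, each carrying a strongly irreducible splitting [25].

**Proposition 2.** *Given a triangulated cobordism $Y$, one can compute $\rho(Y)$ and a handle decomposition attaining it.*

*Proof.* Essential spheres and disks can be found algorithmically [15, 21]. By the proof of Lemma 1 and by (H1), we may assume that $Y$ is connected and irreducible, and that $\partial Y$ is nonempty, incompressible, and free of spheres. Then $\rho(Y)\ge0$ for every partition of $\partial Y$.

Enumerating handle decompositions, together with PL homeomorphisms to $Y$, produces upper bounds that eventually reach $\rho(Y)$. It suffices to enumerate lower bounds that do the same.

Fix an upper bound $u$ and a closed connected surface $\Sigma$ of genus greater than $u+1$. A *closure* of $Y$ is a closed manifold
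$$\hat Y=E_-\cup\big(Y\sqcup\Sigma\times[0,1]\big)\cup E_+ ,$$
where $\partial E_-=\partial_-Y\sqcup\Sigma\times\{0\}$ and $\partial E_+=\partial_+Y\sqcup\Sigma\times\{1\}$. Each $E_\pm$ is connected and comes with a Heegaard surface $P_\pm$ that bounds a handlebody. Let $r$ be the sum of the two numbers $\chi(E_\pm)-\chi(P_\pm)$. By Lemma 1(a),
$$\rho(\hat Y)-r\le\rho(Y),$$
and the left side is computable by (H1). We show that equality holds for some closure.

Fix sufficiently large genera for $P_\pm$. This bounds $\mathrm{hg}(\hat Y)$ by a number $G$. Removing a neighborhood of a subgraph of a spine from one handlebody of a splitting does not decrease the distance. So by (H2) we can arrange $d(P_\pm)>2G+2$. Then $E_\pm$ are irreducible with incompressible boundary [6], and $\hat Y$ is irreducible.

Apply (H5) to $\hat Y$. All level surfaces have genus at most $G$. Isotope the incompressible ones to meet $\partial E_\pm$ in essential curves. By (H3), their pieces in $E_\pm$ are boundary parallel and can be pushed out. Hence $E_-$ lies in a chamber $C$.

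Apply (H4) in $C$ to $P_-$ and the Heegaard surface $Q$ of $C$. The first alternative is excluded by the choice of distance. The third would place $E_-$ in a collar of $\partial C$ and make it a product, contradicting (H3). So $P_-$ is isotopic to $Q$, and $C$ equals $E_-$ up to a collar. The same holds for $E_+$.

After turning the decomposition over if necessary, all of $\partial E_-$ is upper boundary of its chamber. Then $\partial E_+$ is either entirely lower or entirely upper boundary. In the first case the handles in $Y$ contribute at least $\rho(Y)$. In the second case both ends of $\Sigma\times[0,1]$ are lower boundary, and by the Morse inequalities its handles contribute at least $2\operatorname{genus}(\Sigma)>\rho(Y)$. The chambers $E_\pm$ contribute $r$, and the remaining contribution is nonnegative. In both cases $\rho(\hat Y)\ge r+\rho(Y)$. ∎

### 2.3 From functions to layerings

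The positive numbers of the form $(f(v)-f(w))/2k$, with vertices $v,w$ and integers $k\ge1$, accumulate only at $0$. Choose a rational $\delta_0\in(0,\delta)$ such that none of them lies in $[\delta_0,\delta)$. Let $t_1<\dots<t_N$ be a rational arithmetic progression with difference $\delta-\delta_0$, with $t_1\le\min f-\delta$ and $t_N\ge\max f+\delta$. Put
$$A_j=\{f\le t_j-\delta_0\},\qquad B_j=\{f\ge t_j+\delta_0\}.$$

**Definition** (layering). A *layering* is a sequence $\emptyset=X_1,X_2,\dots,X_N=M$ of compact 3-dimensional submanifolds with $X_j\subset\operatorname{int}X_{j+1}$. Its *surface* $S$ is the union of the surfaces $S_j=\partial X_j$, and points of $S_j$ have *label* $j$. Its *layers* are the cobordisms $Y_j=X_{j+1}\setminus\operatorname{int}X_j$ from $S_j$ to $S_{j+1}$, and its *cost* is $\sum_j\rho(Y_j)$.

A layering is *admissible* if $A_j\subset\operatorname{int}X_j$ and $B_j\cap X_j=\emptyset$ for all $j$. It is *optimal* if it is admissible and has the least cost among admissible layerings.

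**Lemma 3.** *The cost of an optimal layering is the minimum of $2p(g)-2$ over all $\delta$-perturbations $g$.*

*Proof.* Given an admissible layering, realize a minimal handle decomposition of each $Y_j$ by a Morse function $Y_j\to[t_j,t_{j+1}]$. These functions combine to a Morse function $g$ for which $2p(g)-2$ equals the cost. On $Y_j$ we have $t_j-\delta_0<f<t_{j+1}+\delta_0$, so $|g-f|<\delta$.

Conversely, let $\|g-f\|_\infty<\delta_1$ with $\delta_1\in[\delta_0,\delta)$. By the choice of $\delta_0$, the assignment
$$f(v)+2k\delta_1\mapsto f(v)+2k\delta_0\qquad(k\in\mathbb Z)$$
is well defined and preserves order. Extend it to an increasing PL homeomorphism $\lambda$ of $\mathbb R$ that has slope one near these points and satisfies $\lambda(s+2\delta_1)=\lambda(s)+2\delta_0$. The map $\lambda$ is the identity near the vertex values, and $f$ is a trivial bundle between them. So there is a PL homeomorphism $\psi$ of $M$ with $f\circ\psi=\lambda\circ f$.

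Put $s_j=\lambda^{-1}(t_j-\delta_0)$. After adding a small constant to $g$, the values $s_j+\delta_1$ are regular. We have
$$\{f\le s_j\}\subset\{g<s_j+\delta_1\},\qquad \{g\le s_j+\delta_1\}\subset\{f<s_j+2\delta_1\}.$$
Hence $X_j=\psi(\{g\le s_j+\delta_1\})$ is an admissible layering of cost at most $2p(g)-2$. ∎

For the function built in the first paragraph, $\operatorname{genus}(S_j)\le b_1(X_j)\le p(g)$. Regular sublevel sets of $f$ provide one admissible layering, whose cost we can compute. We therefore obtain a computable number $\gamma$ such that
$$\operatorname{genus}(S)\le\gamma\quad\text{for every optimal layering.}\tag{3}$$

### 2.4 Operations on layerings

Besides homeomorphisms of $M$, we use two operations.

- A *surgery* along a disk $D$ with $D\cap S=\partial D$ transfers a thin neighborhood of $D$ to the layer on the other side of $\partial D$. The curve $\partial D$ may be inessential.
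- An *absorption* takes a component of a layer whose boundary is nonempty and has a single label, and merges it into the adjacent layer.

**Lemma 4.** *Neither operation increases the cost or the genus of $S$.*

*Proof.* A surgery cuts one layer along a disk and adds one handle of index 1 or 2 to another, so Lemma 1(b) applies. For an absorption, use Lemma 1(a). The claim about the genus is clear. ∎

Subdivide $M$ so that all $A_j$ and $B_j$ are subcomplexes. The *weight* of a layering in general position is the number of points in which $S$ meets the 1-skeleton.

**Lemma 5.** *Among the optimal layerings of least weight there is one whose surface is normal.*

*Proof.* The usual normalization procedure consists of surgeries in faces and tetrahedra, absorptions of balls inside tetrahedra, and isotopies across edges that lower the weight. Each step changes a single $S_j$, within the open star of a simplex whose interior meets $S_j$. That simplex does not belong to the subcomplex $A_j\cup B_j$, so its open star misses $A_j\cup B_j$. Hence admissibility is preserved, and Lemma 4 applies. ∎

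## 3 A linear isoperimetric inequality

**Convention and Notation.** In this section $R$ is a compact orientable triangulated 3-manifold, and surfaces in $R$ are properly embedded and two-sided. A surface $F$ is *incompressible* if, for every disk $D$ with $D\cap F=\partial D$, the curve $\partial D$ bounds a disk in $F$. To *move* $F$ is to apply an orientation-preserving PL homeomorphism of each component of $R$ that fixes $\partial R$ pointwise.

The *size* $|F|$ of a polyhedron $F\subset R$ is the least number of simplices needed to triangulate it, each linear in a simplex of $R$. A fixed PL homeomorphism changes sizes by a bounded factor. So do adjustments to general position, which we suppress. For a surface we put
$$\|F\|=|\partial F|+\operatorname{genus}(F)+b_0(F).$$

**Theorem 6.** *If $R$ is irreducible, then every incompressible surface $F\subset R$ can be moved to a surface of size at most $C\|F\|$, where $C$ can be computed from $R$.*

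We call an irreducible manifold *good* if it satisfies this conclusion. The constants hidden in $O(\cdot)$ below depend only on finitely many auxiliary objects, such as disks, JSJ tori, fibrations, and homeomorphisms to standard models. These can be constructed from $R$ [15, 21], so the constants are computable.

Sphere components of $F$ lie in balls that miss the other components, and they can be shrunk at the end. We assume that there are none.

### 3.1 Cutting

**Lemma 7.** *Let $R$ be irreducible, and let $Z_1,\dots,Z_m\subset R$ be good 3-dimensional submanifolds. Suppose that every incompressible $F$ can be moved so that, for some $i$, its part outside $Z_i$ has size $O(\|F\|)$. Then $R$ is good.*

*Proof.* Suppose that $D$ is a compressing disk for $F\cap Z_i$ in $Z_i$. Then $\partial D$ bounds a disk $D'\subset F$ that leaves $Z_i$. The sphere $D\cup D'$ bounds a ball. Its interior misses $F$, since a ball contains no closed incompressible surface of positive genus. So replacing $D'$ by $D$ is an isotopy, and outside $Z_i$ it only deletes pieces of $F$.

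After finitely many such steps, $F\cap Z_i$ is incompressible in $Z_i$ and $\|F\cap Z_i\|=O(\|F\|)$. Move it in $Z_i$ and extend by the identity. ∎

In particular, it suffices to make $F$ meet a fixed 2-complex in a set of size $O(\|F\|)$, provided that the complementary pieces are good.

**Lemma 8.** *Balls are good. If $R$ is irreducible and disjoint disks cut it into good pieces, then $R$ is good. In particular, solid tori are good.*

*Proof.* In a ball, $F$ is a system of disks and is determined up to isotopy by $\partial F$. The curves of $\partial F$ bound polygonal regions of the sphere that are nested or disjoint. The size of each region is linear in that of its own boundary curve. Push the regions inward, to depths chosen according to the nesting.

For the second claim, remove the circles in which $F$ meets the disks by an isotopy. Straighten the remaining $O(|\partial F|)$ arcs and apply Lemma 7. ∎

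### 3.2 Graph manifolds

By a *graph manifold* we mean an irreducible manifold whose boundary consists of incompressible tori and whose JSJ pieces are Seifert fibered. Recall that an essential surface in an irreducible Seifert manifold is isotopic to a vertical or a horizontal one [11].

**Lemma 9.** *Graph manifolds are good.*

*Proof.* **Case 1** ($R=T^2\times I$). The components of $F$ are spanning annuli or boundary parallel disks, annuli, and tori. If there is no spanning annulus, we push in regions of the boundary as in Lemma 8.

Otherwise, consider two fixed annuli $c\times I$ of different slopes. One of them, $A$, has a slope different from that of the spanning annuli of $F$. Then $F\cap A$ contains an arc joining the two ends of $A$, and hence no essential circle. Remove the inessential circles. A power of the Dehn twist of $A$, followed by an isotopy, gives the arcs total size $O(|\partial F|)$. This homeomorphism extends over $R=A\times S^1$. Cutting along $A$ leaves a solid torus.

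**Case 2** ($R$ is Seifert fibered and $\partial R\neq\emptyset$). Write $R$ as the union of a smaller copy $R'$ and a collar. Push the boundary parallel disks and annuli of $F$ into the collar. Homeomorphisms of $R'$ that are isotopic to the identity on $\partial R'$ extend to moves in $R$. So we may assume that $F'=F\cap R'$ is vertical or horizontal, and that $\partial F'$ consists of straight curves of total size $O(|\partial F|)$.

Suppose that $F'$ is vertical. It is the preimage of at most $b_0(F)$ disjoint arcs and curves in the base, from which we remove disks around the singular points. Keep one arc or curve from each parallelism class. By the classification of surfaces, the resulting systems form a finite, constructible list, up to homeomorphisms that are isotopic to the identity on the boundary. These homeomorphisms lift to $R'$. So we can arrange $|F'|=O(\|F\|)$, and Case 1 handles the collar.

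Suppose that $F'$ is horizontal and meets a regular fiber $d$ times. Then $d=O(|\partial F|)$. Fix vertical annuli $A_1,\dots,A_m$ that cut $R'$ into solid tori, and identify each with $[0,1]\times\mathbb R/\mathbb Z$. Let $s_i$ be the sum of the signed displacements, in the fiber direction, of the $d$ arcs of $F'\cap A_i$. After straightening, $|F'\cap A_i|=O(d+|s_i|)$.

For each solid torus $V$, the curves $F'\cap\partial V$ are meridians. Their total displacement is therefore $d$ times a constant. The part contributed by $\partial R'$ is $O(|\partial F|)$. Hence $|\Phi s|=O(|\partial F|)$, where the integer matrix $\Phi$ forms the signed sum of the $s_i$ around each $V$. It follows that there is an integer vector $k\in\ker\Phi$ with
$$|s-dk|=O(|\partial F|).$$
Consider the map that is $(u,\theta)\mapsto(u,\theta-k_iu)$ on $A_i$ and the identity on $\partial R'$. Since $\Phi k=0$, it is isotopic to the identity on each $\partial V$, so it extends over $R'$. It replaces $s$ by $s-dk$. Now $F$ meets $\partial R'\cup\bigcup A_i$ in a set of size $O(\|F\|)$, and all complementary pieces are good.

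**Case 3** ($R$ is closed and Seifert fibered). By Case 2, it suffices to make $F$ meet a neighborhood of a regular fiber in $O(\|F\|)$ meridian disks. A vertical surface can be made to miss the fiber. If $F$ is horizontal and the base orbifold has Euler characteristic $\chi_0\neq0$, then $F$ meets the fiber $\chi(F)/\chi_0$ times.

If $F$ is horizontal and $\chi_0=0$, then $R$ is flat and $F$ consists of parallel tori. There are four possibilities for the surface underlying the base.

- For a sphere, each torus generates $H_2(R)\cong\mathbb Z$, which determines its intersection number with the fiber.
- For a projective plane, the same bound applies in a double cover.
- For a Klein bottle, $R$ also fibers over a sphere, and we use that fibration.
- For a torus, $R=T^3$, and an element of $SL_3(\mathbb Z)$ makes $F$ vertical.

**Case 4** ($R$ has JSJ tori). Isotope $F$ to meet these tori minimally. Apart from boundary parallel disks and annuli near $\partial R$, it is vertical or horizontal in each piece. If $R$ is a torus bundle with Anosov monodromy, then $F$ misses the JSJ torus, since no slope is invariant.

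Otherwise, let $z\in H_1(T)$ be the class of the coherently oriented curves $F\cap T$ on a JSJ torus $T$. On each side of $T$ there is a fiber class $\varphi$ with $|z\cdot\varphi|=O(\|F\|)$. If the base has negative Euler characteristic, this follows from the degree formula of Case 3. If the piece is a twisted $I$-bundle over the Klein bottle, then $z\cdot\varphi=0$ for one of its two fibrations. The fiber classes on the two sides are linearly independent, so $z$ has norm $O(\|F\|)$. Straighten $F\cap T$, cut along the tori, and use Case 2. ∎

### 3.3 The general case

Here triangulations may have face identifications, as in [14].

**Lemma 10.** *Let $T$ be a normal union of tori in an irreducible manifold $R$. Let $W$ be the 2-complex formed by one normal disk of each type occurring in $T$, with corners at the midpoints of the edges. Then $W$ has a good neighborhood.*

*Proof.* Add to $T$ the edge segments between consecutive corners, the rectangles between consecutive parallel arcs, and the prisms between consecutive parallel disks. Collapsing intervals gives a homotopy equivalence from this space to $W$. The added part is an $I$-bundle, possibly twisted, attached to $T$ along its $\partial I$-bundle.

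By van Kampen's theorem, the fundamental group of each component of $W$ therefore acts on a tree with virtually abelian vertex stabilizers. The vertex groups are the images of the torus groups and, for twisted components of the bundle, extensions of index at most two of their subgroups.

Start with a regular neighborhood of $W$. As long as it contains an essential sphere, add the ball that this sphere bounds in $R$. This produces an irreducible neighborhood $Z$. Cut $Z$ along disks into balls and pieces with incompressible boundary. The fundamental groups of the pieces are subgroups of the groups above. By geometrization, a piece that is not a graph manifold has a subgroup $G$ that is a closed orientable hyperbolic surface group or a torsion-free lattice in $PSL_2(\mathbb C)$.

Such a group $G$ is nonabelian and freely indecomposable. Its virtually abelian subgroups are abelian, and commutation is transitive on its nontrivial elements. Consider its minimal invariant subtree. All edge stabilizers are nontrivial, so all vertex stabilizers commute with one another. They generate a nontrivial abelian normal subgroup, and $G$ has no such subgroup.

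Hence all pieces are balls or graph manifolds, and $Z$ is good by Lemmas 8 and 9. ∎

*Proof of Theorem 6.* By Lemmas 8 and 9, we may assume that $R$ is connected, has incompressible boundary, and is not a ball, a 3-sphere, or a lens space. By Jaco and Rubinstein [14, Section 5], we can construct a 0-efficient triangulation of $R$. If $\partial R\ne\emptyset$, it has no normal spheres. If $R$ is closed, its only normal spheres are vertex links.

Isotope $F$, fixing $\partial F$, to minimize first its weight and then its number of circles in interior faces. Then $F$ meets each tetrahedron in disks. No such disk meets an edge of its tetrahedron twice if that edge is interior to $R$. So the disks touching $\partial R$ can be drawn with total size $O(|\partial F|)$, and all other disks are normal triangles and quadrilaterals.

Let $x$ be the coordinate vector of these other disks. If $\Psi$ is the matrix of matching equations and $\chi$ is the usual linear functional, then
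$$|\Psi x|=O(|\partial F|),\qquad \chi(x)=\chi(F)+O(|\partial F|).$$
No normal sphere uses only disk types occurring in $x$. Indeed, in the closed case such a sphere would be a vertex link and hence a component of $F$. By doubling, no normal projective plane uses only these types either.

Write $\Psi x=a-b$ with $a,b\ge0$ of norm $O(|\partial F|)$. Decompose $(x,a,b)$ in the finite Hilbert basis of the cone
$$\{(x',a',b')\ge0:\Psi x'=a'-b'\}.$$
At most $O(|\partial F|)$ summands have $(a',b')\ne0$. The others are closed normal surfaces with $\chi\le0$, so at most $O(\|F\|)$ of them have $\chi<0$. Thus $x=x_0+y$, where $x_0$ has norm $O(\|F\|)$ and $y$ is a closed normal surface with $\chi(y)=0$. The orientable surface $2y$ is a union of tori.

Let $W$ be the complex of Lemma 10 for $2y$. There are only finitely many possibilities for $W$. Cluster the points of $F$ near the midpoints of the interior edges. Then all disks whose types occur in $y$ lie in the good neighborhood of $W$, and the remaining disks have total size $O(\|F\|)$. Lemma 7 completes the proof. ∎

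### 3.4 Shortening a layering

**Corollary 11.** *Given $N$, $\gamma$, and $R$, not necessarily irreducible, one can compute a constant $C$ with the following property. Suppose that $R$ is embedded in $M$, and that the surface $S$ of a layering is transverse to $\partial R$ and has genus at most $\gamma$. Then surgeries, absorptions, and a homeomorphism, all supported in $R$, turn $F=S\cap R$ into a surface of size at most $C(|\partial F|+1)$.*

*Proof.* Fix disjoint spheres in the interior of $R$ such that cutting along them and capping with balls $Q_1,\dots,Q_q$ gives an irreducible manifold $\hat R$. Use surgeries to make $F$ disjoint from these spheres, and then to make it incompressible in $\hat R$. The compressing disks can be chosen to miss the caps.

Each sphere component of $F$ now bounds a ball in $\hat R$ that contains only spheres and caps. Choose these balls to be nested or disjoint, and absorb those that contain no cap, innermost first. The remaining spheres enclose at most $2q$ different sets of caps, and spheres enclosing the same set are parallel. Among more than $N$ parallel spheres, two consecutive ones have the same label, and we absorb the shell between them. In the end at most $2qN$ spheres remain, so $\|F\|=O(|\partial F|+1)$.

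Theorem 6 gives a homeomorphism $h$ of $\hat R$ with $|h(F)|=O(|\partial F|+1)$. It remains to return the caps to their places. Shrink each $h(Q_i)$, in the complement of $h(F)$, to a tiny tetrahedron. Carry these tetrahedra back to the $Q_i$ along paths with boundedly many segments. This can be done by a homeomorphism with boundedly many linear pieces, so it changes the size of $h(F)$ by a bounded factor. After an isotopy near the caps, the composite fixes each $Q_i$ pointwise, and hence defines a homeomorphism of $R$. ∎

## 4 The simplification algorithm

Let $m(f)$ be the number of off-diagonal points in the degree zero persistence diagram of $f$. This is the number of minima of $f$, with a plateau counted once.

**Theorem 12.** *There is an algorithm that computes a $\delta$-perturbation $g$ of $f$ that minimizes $p(g)$ and satisfies $c_0(g)\le m(f)$ and $c_3(g)\le m(-f)$.*

The output consists of a layering and a handle decomposition of each layer. These describe $g$ as in Lemma 3.

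**Corollary 13.** *Let $\mu$ be the least number of critical points of a $\delta$-perturbation of $f$.*

*(a) If all extrema of $f$ have persistence at least $2\delta$, then $g$ has exactly $\mu$ critical points.*

*(b) For every $f$, one can compute a $3\delta$-perturbation with at most $\mu$ critical points.*

**Convention and Notation.** We use the subdivision of $M$ from Section 2.4. For a normal surface with coordinates $x=(x_\sigma)$, let $|x|=\sum x_\sigma$, and number the parallel disks of type $\sigma$ consecutively as $(\sigma,1),\dots,(\sigma,x_\sigma)$. Two disks are *adjacent* if they share a corner.

The position of a corner of $(\sigma,i)$ along its edge has the form $\pm i+\ell(x)$, where $\ell$ is a fixed affine function with integer coefficients. So adjacency is defined by linear equations.

### 4.1 Blocks

**Definition** (block, uniform block). A *$K$-block* is a set $U$ of normal disks that is a union of at most $K$ runs $\{(\sigma,i):a\le i\le b\}$. Its *boundary* $\partial U$ consists of the disks outside $U$ that are adjacent to a disk of $U$. The block is *$L$-uniform* if every disk of $U$ can be joined, by at most $L$ adjacencies in the surface, to a disk of each type occurring in $U$.

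**Lemma 14.** *There is a computable function $\Lambda$ with the following property. If an optimal layering of least weight has a normal surface, then for every $L$, each $L$-uniform $K$-block $U$ of this surface satisfies*
$$\#U\le\Lambda(K)\,(\#\partial U+1).$$

*Proof.* Draw $S$ with boundedly many flat triangles per disk. Let $R_0$ be the union of the prisms between the first and last disks of the runs of $U$. Let $R$ be a very thin regular neighborhood of $R_0$. The only disks meeting $R$ are those of $U\cup\partial U$.

The manifold $R$ has a linear triangulation whose 1-skeleton contains the parts of the edges of $M$ lying in $R$. The number of its simplices is bounded by a computable function of $K$. There are finitely many such triangulated manifolds, so the constant of Corollary 11 is computably bounded in terms of $K$.

Let $j$ be a label that occurs in $R$. Then it occurs in $U$, and by uniformity $S_j$ contains a disk of every type occurring in $U$. So $S_j$ meets every open simplex that $R_0$ meets. Since $A_j\cup B_j$ is a subcomplex disjoint from $S_j$, it is disjoint from $R_0$, and hence from $R$. For every other label, operations supported in $R$ leave $X_j$ unchanged. Therefore *all operations supported in $R$ preserve admissibility*.

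By (3) we can apply Corollary 11, and by Lemma 4 the result is again an optimal layering. The curves $S\cap\partial R$ lie in the disks of $\partial U$. So the new surface has weight $O(\#\partial U+1)$ in $R$, with a constant computable from $K$. The old weight in $R$ was at least $\#U$ divided by the largest degree of an edge of $M$. As the weight cannot decrease, the claim follows. ∎

### 4.2 Large surfaces have blocks with small boundary

**Lemma 15.** *For every computable function $\Lambda:\mathbb N\to\mathbb N$, one can compute an integer $n$ with the following property. Every normal surface with $|x|\ge n$ has, for some $K\le n$, an $n$-uniform $K$-block $U$ and a $K$-block $U'\supset\partial U$ such that*
$$\#U>\Lambda(K)\,(\#U'+1).$$

The proof uses a fact about isometries of intervals. Let $\Omega$ be a nonempty finite disjoint union of bounded open intervals $\Omega_\sigma$. Fix finitely many isometries between open subintervals of $\Omega$, closed under inversion. Orbits and invariant sets refer to these maps.

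**Lemma 16.** *There is a nonempty invariant set $V\subset\Omega$, which is a finite union of open intervals, such that every orbit in $V$ meets every $\Omega_\sigma$ that $V$ meets.*

*Proof.* Let $V_\sigma$ be the union of the orbits that meet $\Omega_\sigma$. This is an open invariant set. We first show that it has finitely many components.

Call a component *special* if its closure contains an endpoint of some $\Omega_\tau$ or of the domain of one of the isometries. There are finitely many special components, and $\Omega_\sigma$ is one of them. Suppose that a component $I$ is not special and meets the domain of an isometry. Then that domain contains the closure of $I$. Since the endpoints of $I$ lie outside $V_\sigma$, the isometry maps $I$ onto a component of $V_\sigma$. Following an orbit to $\Omega_\sigma$, we see that $I$ has the same length as some special component. So the lengths of the components are bounded below, and their number is finite.

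Among all nonempty invariant finite unions of open intervals, choose a set $V'$ that meets the fewest $\Omega_\sigma$. If $V'$ meets $\Omega_\sigma$, then $V'\setminus\overline{V_\sigma}$ is an invariant finite union of open intervals that misses $\Omega_\sigma$. By minimality it is empty. Thus $V_\sigma$ contains all but finitely many points of $V'$. Let $V$ be the intersection of $V'$ with all these sets $V_\sigma$. ∎

*Proof of Lemma 15.* For fixed $n$, the property is a sentence of Presburger arithmetic. It quantifies over the normal coordinates, the endpoints of boundedly many runs, and paths of bounded length, and all its conditions are linear. So it can be decided, and we test $n=1,2,\dots$ in turn. We must show that this search ends.

Suppose that for each $n$ there is a counterexample $x^n$. Pass to a subsequence along which $x^n/|x^n|$ converges to a vector $\xi$. Let $\Omega_\sigma=(0,\xi_\sigma)$, and associate to the disk $(\sigma,i)$ the *rescaled index* $i/|x^n|$. The rescaled corner positions converge uniformly to isometric embeddings of the intervals $\Omega_\sigma$ into lines, one line for each edge of $M$. Matching equal positions on an edge defines finitely many isometries between open subintervals of $\Omega$.

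Let $V$ be given by Lemma 16, and let $\nu>0$ be its total length. Let $E$ consist of the endpoints of the components of $V$ and of all intervals $[0,\xi_\sigma]$, including those with $\xi_\sigma=0$. Put $K=\#E$, and choose $\eta>0$ with
$$\nu-K\eta>4K\eta\,\Lambda(K).\tag{4}$$
Let $V_\eta$ be the compact set of points of $V$ at distance at least $\eta$ from $E$. Let $U$ consist of the disks of $x^n$ whose rescaled index lies in $V_\eta$, and let $U'$ consist of those whose rescaled index is within $2\eta$ of $E$. Both are $K$-blocks. We check the required properties for large $n$.

*Uniformity.* Every point of $V_\eta$ is carried into each $\Omega_\sigma$ met by $V$ by some composition of the isometries. Such compositions have open domains. By compactness, finitely many of them suffice, with a positive margin at every step. Let $L$ bound their lengths. For large $n$ the same compositions describe paths of adjacent disks, so $U$ is $L$-uniform.

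*Boundary.* Suppose that $\partial U\setminus U'$ contains a disk for infinitely many $n$. A limit of their rescaled indices is at distance at least $2\eta$ from $E$, so it lies in $\Omega$. It is the image of a point of $V_\eta$ under one of the isometries. Hence it lies in $V$, and therefore in the interior of $V_\eta$. Then infinitely many of these disks belong to $U$, a contradiction.

*Size.* We have $\#U\ge(\nu-K\eta)|x^n|-K$ and $\#U'\le4K\eta|x^n|+K$. So (4) gives the required inequality.

For large $n$ we also have $K,L\le n$. Then $x^n$ is not a counterexample. ∎

### 4.3 Correctness of the algorithm

*Proof of Theorem 12.* Compute the integer $n$ of Lemma 15 for the function $\Lambda$ of Lemma 14. By Lemmas 5, 14, and 15, some optimal layering has a normal surface with fewer than $n$ disks. List all admissible layerings of this kind, compute their costs by Proposition 2, and select one of least cost.

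Suppose that a component $Q\neq M$ of some $X_j$ misses $A_j$. Remove $Q$ from all $X_k$ with $k\le j$. This preserves admissibility, and by Lemma 1(a) it does not increase the cost. Treat components $Q\neq M$ of $M\setminus\operatorname{int}X_j$ that miss $B_j$ symmetrically. Each step lowers the number of components of $S$, so the process ends.

Now build $g$ as in Lemma 3, using minimal decompositions of the kind described after (2). Then $p(g)$ is minimal. The minima of $g$ correspond to the components of layers $Y_j$ that have no lower boundary. If such a component is $M$, then $c_0(g)=1\le m(f)$. Otherwise, each contains a component of $A_{j+1}$ that misses $A_j$. These components account for distinct births in the degree zero diagram of $f$, so again $c_0(g)\le m(f)$. The argument for maxima is symmetric. ∎

*Proof of Corollary 13.* Let $e$ be the number of extrema of $f$ with persistence at least $2\delta$. By the stability theorem [7], every $\delta$-perturbation has $c_0+c_3\ge e$. Part (a) follows from (1) and Theorem 12.

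For (b), choose $\delta'<\delta$ such that exactly $e$ extrema have persistence greater than $2\delta'$. By the extrema simplification theorem in the last section of [4], a discrete pseudo-Morse function on a closed manifold can be changed by at most $\delta'$ so that only this number of extrema remains. Apply it on a fine subdivision of $M$, perturb the result to an injective discrete Morse function, and interpolate on the barycentric subdivision. We obtain a simplexwise linear function $f_1$ with
$$\|f_1-f\|_\infty<\delta,\qquad m(f_1)+m(-f_1)\le e.$$
Every $\delta$-perturbation of $f$ is a $2\delta$-perturbation of $f_1$. Apply Theorem 12 to $f_1$ with tolerance $2\delta$, and use (1). ∎

## 5 Discussion

### 5.1 Failure of the stability bound on the 3-sphere

The stability bound need not be attained in dimension three [4]. The following example shows that no fixed enlargement of the tolerance or of the bound repairs this.

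**Proposition 17.** *For every $m$ there is a simplexwise linear function on $S^3$ all of whose finite persistence intervals have length at most $2$, such that for every $\delta>0$, each $\delta$-perturbation $g$ satisfies*
$$p(g)\ge\frac{m-2\delta}{2+2\delta}.$$

*Proof.* Let $T_0\subset\dots\subset T_m\subset S^3$ be the solid tori of Whitehead's construction [27]. Each inclusion $T_i\subset T_{i+1}$ is trivial on reduced homology, and no ball in $T_m$ contains $T_0$. Choose $f$ with values in $[-1,m+1]$ and $\{f\le i\}=T_i$ for $0\le i\le m$. Its finite intervals have length at most $2$.

For a regular value $t\in[\delta,m-\delta]$, the set $X=\{g\le t\}$ lies between $T_0$ and $T_m$. If $b_1(X)=0$, then $\partial X$ consists of spheres. Since $T_m$ is irreducible, $T_0$ would then lie in a ball in $T_m$. So the degree one intervals of $g$ cover almost all of $[\delta,m-\delta]$. By stability, each has length at most $2+2\delta$. ∎

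### 5.2 Undecidability in higher dimensions

**Theorem 18.** *Let $d\ge4$. No algorithm decides whether a simplexwise linear function on a subdivision of the standard sphere $S^d$ has a $\delta$-perturbation with two critical points. The same holds for the existence of a $\delta$-perturbation with $c_1-c_0+1=0$.*

*Proof.* Take a finitely presented group with unsolvable word problem. It is the fundamental group of a finite 2-complex in $\mathbb R^4$ [8], and hence of a regular neighborhood $W\subset S^d$. Represent a given word $w$ by a polygonal circle $c\subset\operatorname{int}W$. Subdivide so that $c$ and $S^d\setminus\operatorname{int}W$ are full subcomplexes with disjoint closed stars. Let $f$ be $0$ on the first subcomplex, $4$ on the second, and $2$ at all other vertices. Put $\delta=3/2$.

Suppose that $w$ is trivial. Homotopic circles are isotopic in dimension at least four. So the regular neighborhood $\{f\le3/2\}$ of $c$ lies in the interior of a smooth ball $Q\subset\{f<5/2\}$, and the complement of $Q$ is also a ball. Choose $g:S^d\to[1,3]$ with two critical points that rises from almost $1$ to almost $3$ across a thin collar of $\partial Q$. This is a $\delta$-perturbation.

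Suppose that $w$ is nontrivial, and let $g$ be any $\delta$-perturbation. Then $\{g\le2\}$ contains $c$ and lies in $W$, so one of its components is not simply connected. Hence some critical point of index one does not merge two components, and $c_1-c_0+1\ge1$. ∎

### 5.3 Degenerate functions

One may instead admit all PL functions $g$ with $\|g-f\|_\infty<\delta$, plateaus included, and minimize the number of off-diagonal points in the degree one diagram over $\mathbb Z/2$. This problem is also solvable on 3-manifolds.

Replace $\rho(Y)$ by the computable number $b_1+b_2-b_0-b_3$, formed from the Betti numbers of $(Y,\partial_-Y)$. Lemma 1 then follows from the exact sequence of a triple and Lefschetz duality. In Lemma 3, take $g$ to be constant on each layer outside a collar of its boundary. The weight bound uses no other property of $\rho$.

### 5.4 Open problems

We do not know whether the total number of critical points can be minimized exactly when $f$ has extrema of persistence below $2\delta$. A surgery along a separating disk can add a minimum and a saddle. This preserves $p$ but not the total count, so Lemma 4 fails for that objective.

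The search in Lemma 15 gives no explicit bound on the running time. It remains open whether the decision version of saddle simplification lies in NP.

## References

1. I. Agol, J. Hass, W. Thurston. The computational complexity of knot genus and spanning area. *Trans. Amer. Math. Soc.* 358 (2006).
2. D. Attali, U. Bauer, O. Devillers, M. Glisse, A. Lieutier. Homological reconstruction and simplification in $\mathbb R^3$. *Comput. Geom.* 48 (2015).
3. D. Bachman, R. Derby-Talbot, E. Sedgwick. Computing Heegaard genus is NP-hard. In *A Journey Through Discrete Mathematics*, Springer, 2017.
4. U. Bauer, C. Lange, M. Wardetzky. Optimal topological simplification of discrete functions on surfaces. *Discrete Comput. Geom.* 47 (2012); arXiv:1001.1269.
5. B. Benedetti, F. H. Lutz. Knots in collapsible and non-collapsible balls. *Electron. J. Combin.* 20 (2013).
6. A. Casson, C. McA. Gordon. Reducing Heegaard splittings. *Topology Appl.* 27 (1987).
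7. D. Cohen-Steiner, H. Edelsbrunner, J. Harer. Stability of persistence diagrams. *Discrete Comput. Geom.* 37 (2007).
8. A. N. Dranishnikov, D. Repovš. Embedding up to homotopy type in Euclidean space. *Bull. Austral. Math. Soc.* 47 (1993).
9. H. Edelsbrunner, D. Morozov, V. Pascucci. Persistence-sensitive simplification of functions on 2-manifolds. *Proc. SoCG*, 2006.
10. D. Gaboriau, G. Levitt, F. Paulin. Pseudogroups of isometries of $\mathbb R$ and Rips' theorem on free actions on $\mathbb R$-trees. *Israel J. Math.* 87 (1994).
11. A. Hatcher. *Notes on Basic 3-Manifold Topology.*
12. J. Hempel. 3-manifolds as viewed from the curve complex. *Topology* 40 (2001).
13. W. Jaco, U. Oertel. An algorithm to decide if a 3-manifold is a Haken manifold. *Topology* 23 (1984).
14. W. Jaco, J. H. Rubinstein. 0-efficient triangulations of 3-manifolds. *J. Differential Geom.* 65 (2003).
15. W. Jaco, J. L. Tollefson. Algorithms for the complete decomposition of a closed 3-manifold. *Illinois J. Math.* 39 (1995).
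16. K. Johannson. *Topology and Combinatorics of 3-Manifolds.* Lecture Notes in Math. 1599, Springer, 1995.
17. M. Kissi, M. Pont, J. A. Levine, J. Tierny. A practical solver for scalar data topological simplification. arXiv:2407.12399.
18. M. Lackenby. The Heegaard genus of amalgamated 3-manifolds. *Geom. Dedicata* 109 (2004).
19. J. Leśkiewicz, B. Furmanek, M. Lipiński, D. Morozov. Topological simplification guided by forbidden regions. arXiv:2603.16416.
20. T. Li. An algorithm to determine the Heegaard genus of a 3-manifold. *Geom. Topol.* 15 (2011).
21. S. Matveev. *Algorithmic Topology and Classification of 3-Manifolds.* 2nd ed., Springer, 2007.
22. E. Rips, Z. Sela. Structure and rigidity in hyperbolic groups I. *Geom. Funct. Anal.* 4 (1994).
23. M. Scharlemann. Proximity in the curve complex: boundary reduction and bicompressible surfaces. *Pacific J. Math.* 228 (2006).
24. M. Scharlemann. A strong Haken theorem. *Algebr. Geom. Topol.* 24 (2024); arXiv:2003.08523.
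25. M. Scharlemann, A. Thompson. Thin position for 3-manifolds. *Contemp. Math.* 164 (1994).
26. M. Scharlemann, M. Tomova. Alternate Heegaard genus bounds distance. *Geom. Topol.* 10 (2006).
27. J. H. C. Whitehead. A certain open manifold whose group is unity. *Quart. J. Math.* 6 (1935).
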